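\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The superdegenerate Dirichlet problem]
{The superdegenerate Dirichlet problem\\ by elliptic regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Mohammed used the Malliavin calculus to obtain smooth solutions of
the Dirichlet problem when H\"ormander's condition fails, at a restricted
exponential rate, on a non-characteristic hypersurface. We give a short
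analytic proof of their theorems. Beyond H\"ormander's interior theorem and
the classical elliptic Dirichlet problem, it needs little more than
integration by parts. It also shows that the restriction on the rate can be
dropped.

\medskip
\begin{center}
\textbf{Le probl\`eme de Dirichlet superd\'eg\'en\'er\'e par
r\'egularisation elliptique}
\end{center}

\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve analytique courte des th\'eor\`emes de Bell et
Mohammed sur le probl\`eme de Dirichlet, sans aucune hypoth\`ese sur la
vitesse de d\'eg\'en\'erescence.
\end{abstract}

\maketitle

\subsection*{Version fran\c caise abr\'eg\'ee}

Consid\'erons $L=\sum_{i=1}^nX_i^2+X_0+c$ sur un domaine born\'e $D$ \`a bord
lisse, et notons $K\subset D$ le lieu o\`u la condition de H\"ormander est en
d\'efaut. Nous supposons seulement que $K\cup\pt D$ est port\'e par une
hypersurface $C^1$, non caract\'eristique aux points de cet ensemble. Pour des
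donn\'ees lisses, toute solution faible du probl\`eme de Dirichlet est alors
lisse jusqu'au bord (th\'eor\`eme~1). Si de plus $c\le0$ et si la partie
principale ne d\'eg\'en\`ere pas dans une direction de coordonn\'ee fix\'ee,
il y a existence et unicit\'e (th\'eor\`eme~2).

La preuve consiste \`a choisir un potentiel $V$, \`a support compact dans
$D\setminus K$, qui rende $V-L$ aussi coercif que l'on veut. Le second membre
de $(V-L)u=Vu-f$ est lisse d'apr\`es le th\'eor\`eme de H\"ormander. On conclut
par r\'egularisation elliptique et dualit\'e.

\bigskip
\centerline{\rule{2in}{0.4pt}}
\bigskip

Throughout, $D\subset\R^d$ is a bounded domain with $C^\infty$ boundary, and
$$
L=\sum_{i=1}^nX_i^2+X_0+c,
$$
where the real vector fields $X_0,\dots,X_n$ and the real function $c$ are
smooth near $\bar D$. We write $K$ for the set of points of $D$ at which
$X_0,\dots,X_n$ and their iterated Lie brackets do not span $\R^d$. This set
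is closed in $D$, so $\Sigma:=K\cup\pt D$ is compact. We study the problem
\begin{equation}\label{dir}
Lu=f\ \text{ in }D,\qquad \gamma_0u=g\ \text{ on }\pt D,
\end{equation}
with $f\in C^\infty(\bar D)$ and $g\in C^\infty(\pt D)$.

\begin{definition}
A $C^1$ hypersurface $S$ is \emph{non-characteristic} at $x\in S$ if
$X_i(x)\notin T_xS$ for some $1\le i\le n$.

A distribution $u$ on $D$ has \emph{sectional trace} $\gamma_0u=g$ if each
point of $\pt D$ has a smooth chart $(t,y)\in(-r,r)\times G$, with
$G\subset\R^{d-1}$ open and $D=\{t>0\}$, in which $u$ is given by a continuous
map $t\mapsto u(t)\in\mathcal D'(G)$, $0<t<r$, and $u(t)\to g$ in
$\mathcal D'(G)$ as $t\downarrow0$.
\end{definition}

Bell and Mohammed \cite{BM95} proved that $L$ is hypoelliptic if $K$ lies in a
$C^2$ hypersurface $S$ that is non-characteristic and \emph{subcritical} at the
points of $K$. Subcriticality asks that locally the least eigenvalue of
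$\sum ZZ^t$, summed over the fields and their brackets $Z$ up to some fixed
order, be at least $\exp(-\dist(\cdot,S)^p)$ for some $p\in(-1,0)$. In
\cite{BM98} they stated the two theorems below, with the additional hypotheses
that $S$ is $C^2$ and subcritical at the points of $K\cup\pt D$. We need
neither hypothesis.

\begin{theorem}\label{T1}
Assume that $K\cup\pt D$ lies in a $C^1$ hypersurface $S$ which is
non-characteristic at each point of $K\cup\pt D$. Then every distribution
solution $u$ of \eqref{dir} belongs to $C^\infty(\bar D)$.
\end{theorem}

\begin{theorem}\label{T2}
Under the assumption of Theorem~\ref{T1}, suppose also that
\begin{itemize}
\item[(a)] $c\le0$ on $\bar D$;
\item[(b)] $\sum_{i=1}^n\langle X_i,e_k\rangle^2\ge a$ on $\bar D$, for some
$a>0$ and some standard basis vector $e_k$.
\end{itemize}
Then \eqref{dir} has exactly one solution in $C^\infty(\bar D)$.
\end{theorem}

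For operators satisfying H\"ormander's condition everywhere, see Bony
\cite{Bo}, Derridj \cite{De} and Cattiaux \cite{Ca}. The proof outlined in
\cite{BM98} conditions a diffusion on its exit time and applies the Malliavin
calculus with the estimates of \cite{BM95}. Analytic approaches to infinite
degeneracy through logarithmic estimates are due to Morimoto \cite{Mo} and
Christ \cite{Ch} in the interior, and to Morimoto and Xu \cite{MX} up to the
boundary. Such estimates again restrict the rate of degeneracy.

Our proof exploits the fact that Theorems~\ref{T1} and~\ref{T2} are global
statements. The closest earlier work is on global interior hypoellipticity.
Oleinik and Radkevich \cite{OR} proved it when the bracket condition fails on
a compact part of a suitable smooth hypersurface, and Amano \cite{Am} extended
their result; see also Fedii \cite{Fe} and, on closed manifolds, Dall'Ara
\cite{DA}. Lemma~\ref{L1} is a form of the thin-set inequality used in that
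subject (compare \cite[Section~5]{DA}). Elliptic regularization, and the
principle that a large enough coercivity constant gives any prescribed number
of derivatives, come from Kohn and Nirenberg \cite{KN65,KN67} and from Oleinik
(see \cite{OR}). Lemma~\ref{L2} is an estimate of their type.

We join these ideas by means of a potential $V$, supported in $D\setminus K$,
that makes $V-L$ as coercive as we wish. The equation becomes $(V-L)u=Vu-f$,
whose right side is already known to be smooth. A duality argument then
identifies $u$ with a limit of solutions of elliptic problems. In this way
$K$ and $\pt D$ are treated together, and all estimates are made on smooth
functions and in Sobolev spaces of integer order.

\medskip
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(D)$, and $\|\cdot\|_m$ for the norm of $H^m(D)$. Put
$$
\C=\{v\in C^\infty(\bar D):v=0\text{ on }\pt D\},\qquad
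L_\e=L+\e^2\Delta\quad(0\le\e\le1).
$$
The formal adjoint of $L$ has the form $L^*=\sum_{i=1}^nX_i^2+X_0'+c'$, with
the same $X_1,\dots,X_n$, and $(L_\e v,\phi)=(v,L_\e^*\phi)$ for
$v,\phi\in\C$. We use two classical theorems.
\begin{itemize}
\item[(H)] If $u\in\mathcal D'(D)$ and $Lu\in C^\infty(D)$, then $u$ is smooth
on $D\setminus K$ (H\"ormander \cite[Theorem~1.1]{Ho}).
\item[(E)] If a second-order operator with real coefficients in
$C^\infty(\bar D)$ is elliptic on $\bar D$ and injective on $\C$, then it maps
$\C$ onto $C^\infty(\bar D)$ (the Fredholm alternative and elliptic
regularity, \cite[\S\S6.2--6.3]{Ev}).
\end{itemize}
We may take all functions to be real. Subtracting a smooth extension of $g$
from $u$, we may also take $g=0$ in both theorems.

\subsection*{Proof of Theorem \ref{T2}}

By (b), for $\mu$ large the function $(L_\e-c)e^{\mu x_k}$ has a positive lower
bound on $\bar D$, independent of $\e$. By (a), there are then constants
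$C_1,C_2>0$ such that $q=C_1-C_2e^{\mu x_k}$ satisfies $q\ge0$ and
$L_\e q\le-1$ on $\bar D$. Let $v\in\C$ and $\kappa>\sup|L_\e v|$. The
functions $z=\pm v-\kappa q$ satisfy $L_\e z>0$ in $D$ and $z\le0$ on $\pt D$.
At a positive interior maximum we would have $L_\e z\le cz\le0$. Hence
$z\le0$, and
$$
\sup|v|\le(\sup q)\,\sup|L_\e v|\qquad(v\in\C,\ 0\le\e\le1).
$$
For $\e=0$ this is the uniqueness assertion. For $\e>0$ it shows, with (E),
that $L_\e u_\e=f$ has a solution $u_\e\in\C$, bounded uniformly in $\e$. Let
$u$ be a weak $L^2$ limit of $u_\e$ along a sequence $\e\to0$. Since
$(u_\e,L^*\phi+\e^2\Delta\phi)=(f,\phi)$ for $\phi\in\C$, the functional
$U=(u,\cdot)$ satisfies
\begin{equation}\label{weak}
U(L^*\phi)=(f,\phi)\qquad\text{for all }\phi\in\C.
\end{equation}
Theorem~\ref{T2} therefore follows from the next result, which will give
Theorem~\ref{T1} as well.

\begin{proposition}
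Make the assumption of Theorem~\ref{T1}. Let $U$ be a linear functional on
$C^\infty(\bar D)$ satisfying \eqref{weak}, with $|U(\psi)|\le C\|\psi\|_M$
for some $C$ and $M$. Then $U=(u,\cdot)$, where $u\in\C$ and $Lu=f$.
\end{proposition}

We first construct the potential.

\begin{lemma}\label{L1}
For every $A>0$ there is a nonnegative $V\in C_c^\infty(D\setminus K)$ such that
\begin{equation}\label{coer}
A\|v\|^2\le\sum_{i=1}^n\|X_iv\|^2+(Vv,v)\qquad\text{for all }v\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ by zero to a Lipschitz function on $\R^d$, and let
$\Sigma_\delta=\{x:\dist(x,\Sigma)<\delta\}$. Near a given point of $\Sigma$,
choose $X_i$ transversal to $S$ and smooth coordinates $(t,y)$ in which
$X_i=\pt_t$. In a small box $Q=(-r,r)\times G$ about the point, $S$ is a
Lipschitz graph $t=\sigma(y)$. If $Q'$ is the concentric box of half the size
and $\delta$ is small, then $|t-\sigma(y)|\le C\delta$ on
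$Q'\cap\Sigma_\delta$. Integrate the one-dimensional inequality
$$
\sup_{|t|<r}v(t,y)^2\le C\int_{-r}^r\big(v^2+(\pt_tv)^2\big)(t',y)\,dt'
$$
over $Q'\cap\Sigma_\delta$. Finitely many boxes $Q'$ cover $\Sigma_\delta$ for
all small $\delta$, so
$$
\int_{\Sigma_\delta}v^2\le C\delta\Big(\|v\|^2+\sum_{i=1}^n\|X_iv\|^2\Big),
$$
with $C$ independent of $v$ and $\delta$. Fix $\delta$ so small that
$2C\delta\le\min(1,1/A)$. Take a nonnegative $\zeta\in C_c^\infty(D\setminus K)$
equal to $1$ on the compact set $\bar D\setminus\Sigma_\delta$. Then
$$
\|v\|^2\le\frac12\|v\|^2+\frac1{2A}\sum_{i=1}^n\|X_iv\|^2+(\zeta v,v),
$$
and $V=2A\zeta$ will do.
\end{proof}

The second lemma uses only that $\pt D$ is non-characteristic, which holds
because $\pt D\subset S$. In particular it applies to $L^*$ as well as to $L$.

\begin{lemma}\label{L2}
For each integer $m\ge0$ there is a number $A_m\ge1$, depending only on $m$,
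$L$ and $D$, with the following property. If a nonnegative
$V\in C^\infty(\bar D)$ satisfies \eqref{coer} with $A\ge A_m$, then there is a
constant $C_V$ such that
$$
\|w\|_m\le C_V\|(V-L_\e)w\|_m\qquad(w\in\C,\ 0\le\e\le1).
$$
\end{lemma}

\begin{proof}
All constants below are independent of $w$ and $\e$. Those written $C$ are also
independent of $V$ and $A$. Set $X_{n+j}=\e\,\pt/\pt x_j$ for $1\le j\le d$, and
let sums over $i$ run from $1$ to $n+d$. Thus $L_\e=\sum X_i^2+X_0+c$. Put
$$
h=(V-L_\e)w,\qquad \E(v)=\sum\|X_iv\|^2+(Vv,v).
$$
For $v\in\C$ we have $-(X_i^2v,v)=\|X_iv\|^2+((\dv X_i)X_iv,v)$, and
$(Yv,v)=-\frac12((\dv Y)v,v)$ for every smooth vector field $Y$. With
\eqref{coer}, this gives
\begin{equation}\label{energy}
A\|v\|^2\le\E(v)\le((V-L_\e)v,v)+C\|v\|^2\qquad(v\in\C).
\end{equation}
The case $m=0$ follows. We now let $m\ge1$, argue by induction, and write
$R=\|h\|_m+\|w\|_{m-1}$.

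Let $B$ be a fixed differential operator of order at most $l\le m$, with
coefficients in $C^\infty(\bar D)$, such that $B\C\subset\C$. Then
$$
(V-L_\e)Bw=Bh+[V,B]w-2\sum X_i[X_i,B]w+\sum[X_i,[X_i,B]]w-[X_0+c,B]w.
$$
Here $[V,B]$ has order at most $l-1$. The other commutators have order at most
$l$ and do not involve $V$. Apply \eqref{energy} to $v=Bw$, and in the terms
$(X_i[X_i,B]w,Bw)$ integrate by parts in the outer $X_i$. No boundary term
appears, because $Bw\in\C$. We obtain
$$
\E(Bw)\le C\|w\|_l\,\E(Bw)^{1/2}+C\|w\|_l^2+C_VR\,\|w\|_l,
$$
and so $\E(Bw)^{1/2}\le C\|w\|_l+C_VR$. The cases $l=m$ and $l=m-1$ yield
\begin{align}
\|Bw\|&\le CA^{-1/2}\|w\|_m+C_VR&&\text{if $B$ has order at most $m$},
\label{top}\\
\|X_iBw\|&\le C_VR&&\text{if $B$ has order at most $m-1$}.\label{low}
\end{align}

Fix a finite partition of unity on $\bar D$, each member $\chi$ of which is
supported either in $D$ or in a boundary chart $(t,y)$ where $D=\{t>0\}$ and
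$\pt_t=\pm X_i$ for some $1\le i\le n$. Such charts are obtained by flowing
from $\pt D$ along a transversal $X_i$. We claim that every derivative of
$\chi w$ of order $m$, in the relevant coordinates, has $L^2$ norm at most
$CA^{-1/2}\|w\|_m+C_VR$.

If $\chi$ is supported in $D$, this is \eqref{top} with $Bw=\pt^\alpha(\chi w)$.
In a boundary chart, consider $\pt_t^j\pt_y^\beta(\chi w)$ with $j+|\beta|=m$.
The operator $Bw=\pt_y^\beta(\chi w)$ preserves $\C$, so the cases $j=0$ and
$j=1$ follow from \eqref{top} and \eqref{low} respectively. For $j\ge2$ we use
the equation
$$
L_\e(\chi w)=\chi(Vw-h)+[L_\e,\chi]w,
$$
whose right side has $H^{m-2}$ norm at most $C_VR$. The coefficient of
$\pt_t^2$ in $L_\e$ is $\sum(X_it)^2\ge1$. Divide by it and apply
$\pt_t^{j-2}\pt_y^\beta$. This expresses $\pt_t^j\pt_y^\beta(\chi w)$ as a
combination of derivatives of $\chi w$ of order $m$ with fewer than $j$ factors
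$\pt_t$, with coefficients bounded by $C$, plus a term of norm at most $C_VR$.
The claim follows by induction on $j$.

Summing over the partition gives
$$
\|w\|_m\le CA^{-1/2}\|w\|_m+C_V\big(\|h\|_m+\|w\|_{m-1}\big).
$$
Take $A_m=\max(A_{m-1},4C^2)$. The first term on the right is then absorbed,
and $\|w\|_{m-1}\le C_V\|h\|_{m-1}$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of the Proposition]
The restriction of $U$ to $C_c^\infty(D)$ is a distribution $u$ with $Lu=f$.
By (H), $u$ is smooth on $D\setminus K$. Fix $m\ge M+2$. By Lemma~\ref{L1}
there is $V\in C_c^\infty(D\setminus K)$ for which the estimate of
Lemma~\ref{L2} holds for both $L$ and $L^*$. Then $Vu-f\in C^\infty(\bar D)$,
and $U(V\phi)=(Vu,\phi)$ for every $\phi\in C^\infty(\bar D)$.

Let $\psi\in C^\infty(\bar D)$ and $0<\e\le1$. By Lemma~\ref{L2} and (E), the
equations
$$
(V-L_\e)w_\e=Vu-f,\qquad(V-L_\e^*)\phi_\e=\psi
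$$
have solutions $w_\e,\phi_\e\in\C$, bounded in $H^m(D)$ uniformly in $\e$. Using
\eqref{weak} in the third equality, we find
$$
(w_\e,\psi)=((V-L_\e)w_\e,\phi_\e)=(Vu-f,\phi_\e)=U((V-L^*)\phi_\e)
=U(\psi)+\e^2U(\Delta\phi_\e).
$$
The last term tends to $0$, since $|U(\Delta\phi_\e)|\le C\|\phi_\e\|_{M+2}$.
The functions $w_\e$ do not depend on $\psi$, and along a sequence $\e\to0$
they converge weakly in $H^m(D)$ to some $w\in H^m(D)\cap H_0^1(D)$. Hence
$U=(w,\cdot)$ and $u=w$. As $m$ is arbitrary, Sobolev's embedding theorem gives
$u\in\C$.
\end{proof}

This completes the proof of Theorem~\ref{T2}.

\subsection*{Proof of Theorem \ref{T1}}

Let $Lu=f$ and $\gamma_0u=0$. It suffices to extend $u$ to a functional $U$
satisfying the hypotheses of the Proposition.

Cover $\pt D$ by finitely many of the charts in the definition of $\gamma_0u$.
Take smooth functions $\chi_j$, compactly supported in these charts, whose sum
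is $1$ near $\pt D$. Let $|\psi|_s$ be the largest of the numbers
$\sup_D|\pt_y^\beta(\chi_j\psi)|$, $|\beta|\le s$; only tangential derivatives
occur here. Fix $\rho\in C^\infty(\bar D)$, positive in $D$, with $\rho=0$ and
$d\rho\ne0$ on $\pt D$. In each chart $\rho/t$ is smooth and positive up to
$t=0$.

Consider test functions $\eta(y)$ supported in a fixed compact subset of $G$.
By the Banach--Steinhaus theorem, there is an $s$ such that
$|\langle u(t),\eta\rangle|\le C\|\eta\|_{C^{s-1}}$ for all small $t$. Since
$u(t)\to0$ and bounded sets of $C^s$ are precompact in $C^{s-1}$, we even have
$|\langle u(t),\eta\rangle|\le o(1)\|\eta\|_{C^s}$ as $t\to0$, uniformly in
$\eta$. Integrating in $t$ and summing over the charts, we get
\begin{equation}\label{layer}
|\langle u,\psi\rangle|\le o(\delta)\,|\psi|_s\qquad(\delta\to0),
\end{equation}
uniformly for $\psi\in C_c^\infty(D)$ supported in $\{\rho\le2\delta\}$.

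Let $\theta$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and put $\theta_\delta=\theta(\rho/\delta)$. In each chart
$\pt_y^\beta\rho=O(\rho)$. Hence the $y$-derivatives of $\theta(\rho/\delta)$,
$\theta'(\rho/\delta)$ and $\theta''(\rho/\delta)$ are bounded uniformly in
$\delta$. For $\psi\in C^\infty(\bar D)$ and $\delta'<\delta$,
\eqref{layer} therefore gives
$|\langle u,(\theta_{\delta'}-\theta_\delta)\psi\rangle|
\le o(\delta)\|\psi\|_{C^s(\bar D)}$. So the limit
$$
U(\psi)=\lim_{\delta\to0}\langle u,\theta_\delta\psi\rangle
$$
exists, and it extends $u$. Since $u$ has finite order on the support of a fixed
$\theta_\delta$, Sobolev's embedding theorem gives $|U(\psi)|\le C\|\psi\|_M$
for some $M$.

Finally, let $\phi\in\C$. Then
$L^*(\theta_\delta\phi)=\theta_\delta L^*\phi+r_\delta$, where
$$
r_\delta=\delta^{-1}\theta'(\rho/\delta)\,\phi_1
+\delta^{-2}\theta''(\rho/\delta)\,\phi\sum_{i=1}^n(X_i\rho)^2
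$$
and $\phi_1\in C^\infty(\bar D)$ does not depend on $\delta$. The function
$r_\delta$ is supported in $\{\delta\le\rho\le2\delta\}$. As $\phi/\rho$ is
smooth on $\bar D$, we have $|r_\delta|_s\le C/\delta$, and so
$\langle u,r_\delta\rangle\to0$ by \eqref{layer}. Letting $\delta\to0$ in
$\langle u,L^*(\theta_\delta\phi)\rangle=(f,\theta_\delta\phi)$ proves
\eqref{weak}. \qed

\begin{remark}
The theorems apply to some operators that are not hypoelliptic. Let $D$ be the
ball of radius $2$ about the origin in $\R^3$, let $\zeta$ be smooth and vanish
exactly on the closed unit ball, and for $p<0$ let
$$
L=\pt_x^2+\exp(-|x|^p)\,\pt_y^2+\pt_z^2+(\zeta\pt_y)^2.
$$
Then $K$ is the closed unit disc in the plane $x=0$, and both theorems hold for
every $p<0$. For $p\le-1$, however, $L$ is not hypoelliptic in the unit ball, by
a theorem of Kusuoka and Stroock \cite{KS}. Thus a restriction on the rate is
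needed for the local theorem of \cite{BM95}, though not for the Dirichlet
problem.
\end{remark}

\begin{remark}
In Theorem~\ref{T2}, condition (b) can be replaced by the mere injectivity of
$L$ on $\C$. Indeed, for $\e>0$, (a), (E) and the elliptic maximum principle
give $q_\e,u_\e\in\C$ with $L_\e q_\e=-1$, $L_\e u_\e=f$, $q_\e\ge0$ and
$|u_\e|\le q_\e\sup|f|$. Suppose that $\int q_\e\to\infty$ along a sequence
$\e\to0$. Then a subsequence of $q_\e/\int q_\e$ converges to a probability
measure on $\bar D$ that satisfies \eqref{weak} with $f=0$. By the Proposition
this measure is a nonzero element of $\C$ annihilated by $L$, a contradiction.
So $u_\e$ stays bounded in $L^1$, and the Proposition applies to any limit
measure.

A closing remark in \cite{BM98} suggests, without proof, a condition on paths
leaving $\bar D$ as a substitute for (b). We do not examine that condition. By
the above, only uniqueness has to be checked for any such substitute.
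\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} Amano K., The global hypoellipticity of degenerate
elliptic-parabolic operators, \emph{J. Math. Soc. Japan} 40 (1988) 181--204.

\bibitem{BM95} Bell D. R., Mohammed S.-E. A., An extension of H\"ormander's
theorem for infinitely degenerate second-order operators, \emph{Duke Math. J.}
78 (1995) 453--475.

\bibitem{BM98} Bell D. R., Mohammed S.-E. A., The Dirichlet problem for
superdegenerate differential operators, arXiv:math/9809186 (1998).

\bibitem{Bo} Bony J.-M., Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969) 277--304.

\bibitem{Ca} Cattiaux P., Calcul stochastique et op\'erateurs
d\'eg\'en\'er\'es du second ordre II. Probl\`eme de Dirichlet, \emph{Bull. Sci.
Math.} 115 (1991) 81--122.

\bibitem{Ch} Christ M., Hypoellipticity in the infinitely degenerate regime, in
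\emph{Complex Analysis and Geometry}, de Gruyter, Berlin (2001) 59--84.

\bibitem{DA} Dall'Ara G. M., On generalized Dirichlet integrals in the smooth
and in the o-minimal setting, arXiv:2411.19540 (2024).

\bibitem{De} Derridj M., Un probl\`eme aux limites pour une classe
d'op\'erateurs du second ordre hypoelliptiques, \emph{Ann. Inst. Fourier} 21
(1971) 99--148.

\bibitem{Ev} Evans L. C., \emph{Partial Differential Equations}, 2nd ed.,
Amer. Math. Soc., Providence (2010).

\bibitem{Fe} Fedii V. S., An example of a second-order nonhypoelliptic operator
with the property of global hypoellipticity, \emph{Math. Notes} 12 (1972)
595--598.

\bibitem{Ho} H\"ormander L., Hypoelliptic second order differential equations,
\emph{Acta Math.} 119 (1967) 147--171.

\bibitem{KN65} Kohn J. J., Nirenberg L., Non-coercive boundary value problems,
\emph{Comm. Pure Appl. Math.} 18 (1965) 443--492.

\bibitem{KN67} Kohn J. J., Nirenberg L., Degenerate elliptic-parabolic
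equations of second order, \emph{Comm. Pure Appl. Math.} 20 (1967) 797--872.

\bibitem{KS} Kusuoka S., Stroock D. W., Applications of the Malliavin calculus,
Part II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985) 1--76.

\bibitem{Mo} Morimoto Y., Hypoellipticity for infinitely degenerate elliptic
operators, \emph{Osaka J. Math.} 24 (1987) 13--35.

\bibitem{MX} Morimoto Y., Xu C.-J., Logarithmic Sobolev inequality and
semi-linear Dirichlet problems for infinitely degenerate elliptic operators,
\emph{Ast\'erisque} 284 (2003) 245--264.

\bibitem{OR} Oleinik O. A., Radkevich E. V., \emph{Second Order Equations with
Nonnegative Characteristic Form}, Amer. Math. Soc. and Plenum Press (1973).

\end{thebibliography}

\end{document}
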